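\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\nor}{\mathcal{N}}
\newcommand{\norp}{\mathcal{N}^\perp}
\newcommand{\sP}{\mathcal{P}}
\DeclareMathOperator{\re}{Re}

\title{Normal numbers under bi-Lipschitz changes of variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Write $\nor(b)$ for the set of $b$-normal reals. Cassels and Schmidt showed that this set depends on $b$, and by work of Hochman and Shmerkin no $C^1$ change of variable removes the dependence. We show that a bi-Lipschitz one does. For any bases $a$ and $b$ there is a homeomorphism of $\R$, with bi-Lipschitz constant as close to $1$ as desired, which carries $\nor(a)$ onto $\nor(b)$. The same map matches Rauzy's deterministic numbers in the two bases, and in fact preserves the lower and upper finite-state dimensions of every real number. On the other hand, no bi-Lipschitz map sends all numbers normal to $p$ given bases to numbers normal to $p+1$ given multiplicatively independent bases. Thus the number of bases is a bi-Lipschitz invariant, although the base is not.
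\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $b\geq 2$. We write $x_1x_2\cdots$ for the base $b$ digits of the fractional part of a real number $x$, choosing the terminating expansion when there are two. The number $x$ is \emph{$b$-normal} if each word of length $\ell$ appears among these digits with limiting frequency $b^{-\ell}$, or equivalently if $(b^nx)$ is uniformly distributed mod $1$. We denote the set of such numbers by $\nor(b)$ and, for a set $A$ of bases, put
\[
\norp(b)=\{y\colon y+\nor(b)\subseteq\nor(b)\},\qquad \nor(A)=\bigcap_{a\in A}\nor(a).
\]
Two bases are \emph{independent} if the ratio of their logarithms is irrational. A map $f$ is \emph{$\Lambda$-bi-Lipschitz} if $\Lambda^{-1}|x-y|\leq|f(x)-f(y)|\leq\Lambda|x-y|$ for all $x,y$.

\subsection{Normality preserving functions}

D.\ D.\ Wall \cite{Wall} showed that non-constant affine maps with rational coefficients preserve $\nor(b)$. D.\ Doty, J.\ H.\ Lutz and S.\ Nandakumar \cite{DLN} showed that they also preserve finite-state dimension. G.\ Rauzy \cite{Rauzy} identified $\norp(b)$ as the set of numbers whose digits are deterministic. It follows from work of Y.\ Dayan, A.\ Ganguly and B.\ Weiss \cite{DGW} that no irrational multiplier preserves $\nor(b)$. Recently C.\ Manai \cite{Manai} proved that every $C^2$ map preserving $\nor(b)$ is affine, and constructed a non-affine example of class $C^{1,1}$.

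For two different bases the known results express incompatibility. J.\ W.\ S.\ Cassels \cite{Cassels} and W.\ M.\ Schmidt \cite{Schmidt} found that $\nor(a)\not\subseteq\nor(b)$ when $a$ and $b$ are independent. B.\ Host \cite{Host} traced this, for coprime bases, to a general fact about invariant measures of positive entropy. M.\ Hochman and P.\ Shmerkin \cite{HS} extended Host's theorem and showed that the phenomenon survives smooth changes of variable. In particular, applying \cite[Theorem 1.4]{HS} to a biased Bernoulli measure in base $b$ shows that no $C^1$ diffeomorphism maps $\nor(a)$ into $\nor(b)$. There are also arithmetic obstructions in the bi-Lipschitz category: K.\ Falconer and D.\ Marsh \cite{FM} proved that Lipschitz equivalence of self-similar Cantor sets forces multiplicative relations between their contraction ratios.

\subsection{Descriptive complexity}

The Borel hierarchy sees none of these differences. H.\ Ki and T.\ Linton \cite{KL} proved that $\nor(b)$ is $\boldsymbol{\Pi}^0_3$-complete for every $b$. V.\ Becher, P.\ A.\ Heiber and T.\ A.\ Slaman \cite{BHS} proved the same for the set of absolutely normal numbers, and D.\ Airey, S.\ Jackson and B.\ Mance \cite{AJM} proved it for $\norp(b)$. The last paper also studies the sets lying between $\nor(b)$ and $\norp(b)$ which are defined by Rauzy's noise.

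Descriptive complexity compares sets by means of arbitrary continuous maps, and in that sense all these notions of normality are alike. Under $C^1$ maps they differ. It is natural to ask what happens in between, and in particular whether the metric geometry of $\nor(b)$ remembers $b$.

\subsection{Results of this paper}

We measure the randomness of a digit sequence by block entropy. Logarithms are natural, $H$ denotes Shannon entropy, and $e(t)=e^{2\pi it}$.

\begin{defn}
Let $H_b(x,\ell,N)$ be the entropy of the word $x_{n+1}\cdots x_{n+\ell}$ of base $b$ digits, where $n$ is uniform on $\{0,\dots,N-1\}$. Put
\[
h_b^-(x)=\lim_{\ell\to\infty}\liminf_{N\to\infty}\frac{H_b(x,\ell,N)}{\ell\log b},\qquad
h_b^+(x)=\lim_{\ell\to\infty}\limsup_{N\to\infty}\frac{H_b(x,\ell,N)}{\ell\log b}.
\]
\end{defn}

These are the finite-state dimension and the finite-state strong dimension of $x$ (see \cite{BHV,DLN}). We have $x\in\nor(b)$ iff $h_b^-(x)=1$. Rauzy's theorem says that $x\in\norp(b)$ iff $h_b^+(x)=0$; see \cite[\S 3]{Manai} for this form of it.

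Our first result says that a single change of variable, arbitrarily close to an isometry, converts the whole entropy stratification in one base into that in another.

\begin{thm}\label{flex}
Let $a,b\geq2$ be integers and $\Lambda>1$. There is an increasing $\Lambda$-bi-Lipschitz homeomorphism $f$ of $\R$, with $f(x+1)=f(x)+1$, such that
\[
h_b^-(f(x))=h_a^-(x)\quad\text{and}\quad h_b^+(f(x))=h_a^+(x)\qquad\text{for every }x\in\R.
\]
\end{thm}

\begin{cor}
For any bases $a,b$ there is a bi-Lipschitz homeomorphism $f$ of $\R$ with $f(\nor(a))=\nor(b)$ and $f(\norp(a))=\norp(b)$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{flex} to the level sets $h^-=1$ and $h^+=0$.
\end{proof}

For independent bases $f$ cannot be taken $C^1$, by the result of Hochman and Shmerkin quoted above. One might now expect all the sets $\nor(A)$ to be bi-Lipschitz equivalent. Our second result shows that they are not, however large a constant is allowed.

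\begin{thm}\label{rigid}
Let $A$ be a set of $p\geq1$ bases and $B$ a set of $p+1$ pairwise independent bases. For every bi-Lipschitz map $f\colon\R\to\R$ there is an $x\in\nor(A)$ with $f(x)\notin\nor(B)$.
\end{thm}

\begin{cor}\label{count}
Let $A$ and $B$ be non-empty sets of bases, each consisting of pairwise independent elements. If a bi-Lipschitz homeomorphism of $\R$ carries $\nor(A)$ onto $\nor(B)$, then $|A|=|B|$. In particular, no such map carries $\nor(b)$ onto the set of absolutely normal numbers.
\end{cor}

\begin{proof}
If $|A|<|B|$, apply Theorem~\ref{rigid} to $A$ and a subset of $B$ of size $|A|+1$. If $|B|<|A|$, use the inverse map.
\end{proof}

\begin{rem}
The converse of Corollary~\ref{count} holds for $|A|=1$, by Theorem~\ref{flex}. We have not settled it for $|A|\geq2$. For instance, we do not know whether $\nor(\{2,3\})$ and $\nor(\{2,5\})$ are equivalent.
\end{rem}

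The map in Theorem~\ref{flex} is built by iterating two fixed homeomorphisms. Each matches $a$-adic with $b$-adic intervals in the gaps of a compact set of normal numbers. That compact set has positive measure, and so can absorb the difference in lengths. The use of such a set is borrowed from Manai's example \cite{Manai}.

For Theorem~\ref{rigid} we try to steer $f(x)$ close to $b$-adic rationals, $b\in B$, more often than normality permits, while keeping $x$ normal. The steering uses D.\ Blackwell's approachability argument \cite{Blackwell}. It can fail only if the digits of $x$ in $p$ bases predict those of $f(x)$ in $p+1$ bases, and an entropy count excludes this. The count uses the rotation by logarithms of the bases which is familiar from work on Furstenberg's intersection conjecture \cite{Shmerkin,Wu}, though we need none of the results of those papers.

\section{Matching $a$-adic and $b$-adic intervals}

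In this section $a$ and $b$ are independent. An \emph{$a$-adic interval of depth $n$} is an interval $[ja^{-n},(j+1)a^{-n})\subseteq[0,1)$. Its \emph{address} is the word formed by the first $n$ digits of its points. The \emph{slopes} of a function are its difference quotients.

We use the following observation. Suppose all slopes of a function on $[0,1]$ lie in a compact interval $\Sigma\subset(0,\infty)$. Change the function on countably many non-overlapping intervals, keeping the endpoint values, so that its slopes on each still lie in $\Sigma$. Then all slopes of the new function lie in $\Sigma$. This is clear for finitely many intervals, and follows in general by taking a limit.

\begin{lem}\label{fill}
Let $\theta_1<\theta_2$ and $\eta,c>0$. There is a constant $C$ with the following property. If $0<\alpha\leq1$ and $\theta_1+\eta\leq\log(\beta/\alpha)\leq\theta_2-\eta$, then there are non-decreasing sequences $(n_i)$, $(m_i)$ of positive integers such that
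\[
\sum_{i\geq1}a^{-n_i}=\alpha,\qquad\sum_{i\geq1}b^{-m_i}=\beta,\qquad a^{-n_1}\leq c\alpha,\qquad b^{-m_1}\leq c\beta,
\]
and, for every $i$,
\[
\theta_1<\log(b^{-m_i}/a^{-n_i})<\theta_2,\qquad\sum_{j\geq i}a^{-n_j}\leq Ca^{-n_i}.
\]
\end{lem}

\begin{proof}
An irrational rotation visits each open interval with bounded gaps. So we may choose increasing sequences $(N_k)$, $(M_k)$ of positive integers, with bounded gaps, such that $N_k\log a-M_k\log b$ lies in $(\theta_1,\theta_1+\eta/2)$ for odd $k$ and in $(\theta_2-\eta/2,\theta_2)$ for even $k$. Put $v_k=(a^{-N_k},b^{-M_k})$. Consecutive vectors have comparable lengths and uniformly separated directions. Hence $v_k$ is a linear combination of $v_{k+1}$ and $v_{k+2}$ with coefficients bounded in absolute value by some $C_0$.

Given $k_0$, let $v$ and $v'$ be the sums of the $v_k$ over the odd and the even $k\geq k_0$. The direction of $(\alpha,\beta)$ lies between those of $v$ and $v'$ and is uniformly separated from both. So $(\alpha,\beta)=tv+t'v'$ with $t,t'$ positive and comparable to $\alpha a^{N_{k_0}}$. Take the least $k_0$ for which $\alpha a^{N_{k_0}}$ exceeds a suitably large constant. Since $\alpha\leq1$ and the gaps are bounded, this quantity is also bounded above. We obtain
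\[
(\alpha,\beta)=\sum_{k\geq k_0}t_kv_k,\qquad 2C_0+1\leq t_k\leq C_1,
\]
together with $a^{-N_{k_0}}\leq c\alpha$ and $b^{-M_{k_0}}\leq c\beta$.

For $k=k_0,k_0+1,\dots$ in turn, replace the current coefficient of $v_k$ by its integer part, and rewrite the remainder in terms of $v_{k+1}$ and $v_{k+2}$. Each coefficient changes by at most $2C_0$ before it is rounded. Since $v_k\to0$, we end with a representation of $(\alpha,\beta)$ whose coefficients are bounded positive integers. Listing each $v_k$ with this multiplicity gives the required sequences.
\end{proof}

The next lemma provides the two maps to be iterated. One expands all of its distinguished intervals, and the other contracts all of them.

\begin{lem}\label{template}
Let $0<\delta\leq1/10$ and $\sigma\in\{1,-1\}$. There are an increasing homeomorphism $F_\sigma$ of $[0,1]$ and a family $\sP_\sigma$ of disjoint $a$-adic intervals of positive depth with the following properties.
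\begin{enumerate}
\item\label{t1} All slopes of $F_\sigma$ lie in $[e^{-3\delta},e^{3\delta}]$.
\item\label{t2} For $I\in\sP_\sigma$, the map $F_\sigma$ is affine on $I$, the interval $F_\sigma(I)$ is $b$-adic of positive depth, and $0<\sigma\log(|F_\sigma(I)|/|I|)<3\delta$.
\item\label{t3} If $x\in[0,1)$ lies in no member of $\sP_\sigma$, then $x\in\nor(a)$ and $F_\sigma(x)\in\nor(b)$.
\item\label{t4} For all $\ell$ and $\epsilon>0$ there is an $L$ such that the following holds for every $I\in\sP_\sigma$. In each initial segment of length at least $L$ of the address of $I$, every word of length $\ell$ has frequency within $\epsilon$ of $a^{-\ell}$. The same is true of $F_\sigma(I)$, with $b^{-\ell}$ in place of $a^{-\ell}$.
\end{enumerate}
\end{lem}

\begin{proof}
By Egorov's theorem there is a compact set $K_a\subset(0,1)$, of measure as close to $1$ as we wish, on which $n^{-1}\sum_{j<n}e(ha^jx)\to0$ uniformly for each integer $h\neq0$. Choose $K_b$ in the same way. Let $U$ and $V$ be their complements in $[0,1]$. Define homeomorphisms of $[0,1]$ by
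\[
\Phi(x)=c_1\int_0^x\exp(\sigma\delta1_U),\qquad\Psi(y)=c_2\int_0^y\exp(-\sigma\delta1_V),\qquad F_0=\Psi^{-1}\circ\Phi,
\]
where $c_1,c_2$ are normalizing constants. We take $U$ and $V$ so small that $|\log(c_1/c_2)|\leq\delta/4$ and that $K=K_a\cap F_0^{-1}(K_b)$ is non-empty. Almost everywhere,
\[
\log F_0'=\log(c_1/c_2)+\sigma\delta(1_U+1_V\circ F_0).
\]
So $F_0$ satisfies (\ref{t1}), and $3\delta/4\leq\sigma\log F_0'\leq9\delta/4$ almost everywhere off $K$.

We set $F_\sigma=F_0$ on $K$ and change the map on each component of $[0,1]\setminus K$. Consider first a component $(u,v)$ with $u,v\in K$. Let $n_0,m_0$ be least with $a^{-n_0},b^{-m_0}\leq\delta(v-u)/100$. Choose $z\in a^{-n_0}\Z$ within $a^{-n_0}$ of the midpoint, and $z'\in b^{-m_0}\Z$ within $b^{-m_0}$ of $F_0(z)$. The lengths $\alpha=v-z$ and $\beta=F_0(v)-z'$ satisfy
\[
\delta/2\leq\sigma\log(\beta/\alpha)\leq5\delta/2.
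\]
Apply Lemma~\ref{fill} with $\{\theta_1,\theta_2\}=\{0,3\sigma\delta\}$, $\eta=\delta/2$ and $c=\delta/(200\max(a,b))$. This choice of $c$ gives $n_1\geq n_0$ and $m_1\geq m_0$.

Lay intervals of lengths $a^{-n_1},a^{-n_2},\dots$ end to end, from $z$ towards $v$. Their lengths do not increase, so they are all $a$-adic. Likewise lay $b$-adic intervals of lengths $b^{-m_1},b^{-m_2},\dots$ from $z'$ towards $F_0(v)$. Put the former in $\sP_\sigma$, and let $F_\sigma$ map them affinely, in order, onto the latter. Treat $(u,z)$ in the same way, working to the left. For the components containing $0$ and $1$, start from $z=z'=0$ and $z=z'=1$ respectively.

Properties (\ref{t1})--(\ref{t3}) now hold. By the last inequality of Lemma~\ref{fill}, an interval $I\in\sP_\sigma$ of depth $n$ lies within $Ca^{-n}$ of a point $u\in K$. For $x\in I$ and $n'\leq n$ we therefore have
\[
\sum_{j<n'}|e(ha^jx)-e(ha^ju)|=O(|h|).
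\]
By Weyl's criterion the points $a^jx$, $j<n'$, become equidistributed as $n'\to\infty$, uniformly in $I$ and $x$. This proves (\ref{t4}) for $I$. The interval $F_\sigma(I)$ lies within $O(|F_\sigma(I)|)$ of $F_0(u)\in K_b$, so the same argument applies to it.
\end{proof}

\section{Proof of Theorem~\ref{flex}}

We may assume that $a$ and $b$ are independent, since otherwise we can pass through a prime base dividing neither. Fix $0<\delta\leq1/10$ with $e^{6\delta}\leq\Lambda$, and take the maps of Lemma~\ref{template}.

We define a tree whose nodes are pairs $(I,J)$, with $I$ an $a$-adic and $J$ a $b$-adic interval. The root is $([0,1),[0,1))$. At a node $(I,J)$ put $\rho=\log(|J|/|I|)$, and choose $\sigma=-1$ if $\rho\geq0$ and $\sigma=1$ otherwise. Let $\phi_I,\phi_J$ be the increasing affine maps of $[0,1)$ onto $I,J$. The children of $(I,J)$ are the pairs
\[
\bigl(\phi_I(P),\phi_J(F_\sigma(P))\bigr),\qquad P\in\sP_\sigma.
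\]
By (\ref{t2}) and the choice of sign, $|\rho|\leq3\delta$ at every node.

Let $f_0$ be the identity. Obtain $f_{k+1}$ from $f_k$ by using $\phi_J\circ F_\sigma\circ\phi_I^{-1}$ in place of the affine map $I\to J$, for each node of generation $k$. All slopes of these maps lie in $[e^{-6\delta},e^{6\delta}]$. Intervals of generation $k$ have length at most $2^{-k}$, so the $f_k$ converge uniformly to a $\Lambda$-bi-Lipschitz map $f$. It satisfies $f(I)=J$ at every node. Extend it by $f(x+1)=f(x)+1$.

Fix $x\in[0,1)$ and put $y=f(x)$. If $x$ belongs to only finitely many nodes, then (\ref{t3}), applied at the last of them, shows that $x\in\nor(a)$ and $y\in\nor(b)$. All four entropies are then $1$.

Suppose instead that $x$ belongs to an infinite chain of nodes $(I_k,J_k)$, with parameters $\rho_k$. Put $\tau_k=-\log|I_k|$, and call the intervals $[\tau_k,\tau_{k+1})$ \emph{segments}. Note that $-\log|J_k|$ differs from $\tau_k$ by at most $3\delta$.

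It is convenient to index both expansions by a common real parameter. Let $t$ be uniform on $[0,T]$. Let $X$ be the block of $\lfloor s/\log a\rfloor$ digits of $x$ following position $\lfloor t/\log a\rfloor$. Let $Y$ be the block of $\lfloor s/\log b\rfloor$ digits of $y$ following position $\lfloor t/\log b\rfloor$. Write
\[
E_a(s,T)=H(X)/s,\qquad E_b(s,T)=H(Y)/s.
\]
Then $h_a^-(x)=\lim_s\liminf_TE_a(s,T)$, and the other three entropies have similar expressions. Subadditivity of entropy gives, for $s'\geq s\geq\log a$,
\begin{equation}\label{sub}
E_a(s',T)\leq E_a(s,T)+\frac{\log a}{s}+\frac{s}{s'}+o(1)\qquad(T\to\infty),
\end{equation}
and likewise for $b$.

\begin{claim}\label{compare}
Given an integer $r\geq1$, there are arbitrarily large $s_1<\dots<s_r$ such that, for every sufficiently large $T$, some $j\leq r$ satisfies
\[
|E_a(s_j,T)-E_b(s_j,T)|\leq5/r.
\]
\end{claim}

\begin{proof}
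Choose $L_1<s_1<L_2<\dots<s_r<L_{r+1}$, each sufficiently large in terms of $r$ and its predecessors. Given $T$, choose $j$ such that $t$ lies in a segment of length in $[L_j,L_{j+1})$ with probability at most $1/r$. Put $s=s_j$. Call a segment \emph{short} if its length is less than $L_j$, and \emph{long} if its length is at least $L_{j+1}$. We consider three events which partition $[0,T]$.

Let $\mathcal A$ be the event that $t$ lies in a long segment. The digits of $x$ belonging to a segment form the address of a member of some $\sP_\sigma$, and those of $y$ form the address of its image. Property (\ref{t4}) applies to each complete long segment. It also applies to the part of the last segment lying in $[0,T]$, unless that part is shorter than $L_{j+1}$ and so has probability $o(1)$. Thus, if $L_{j+1}$ and then $T$ are large, the laws of $X$ and $Y$ restricted to $\mathcal A$ are as close as we wish to $\PP(\mathcal A)$ times the uniform laws. Hence both $\PP(\mathcal A)H(X\mid\mathcal A)$ and $\PP(\mathcal A)H(Y\mid\mathcal A)$ equal $\PP(\mathcal A)s+O(1)$. Here and below the implied constants depend only on $a$ and $b$.

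Let $\mathcal B$ be the event that $t$ and $t+s$ both lie in short segments. On this event let $k$ and $k'$ be the first and last indices with $\tau_k,\tau_{k'}\in[t,t+s]$. Let $u$ be the word leading from $I_k$ to $I_{k'}$, and $v$ the word leading from $J_k$ to $J_{k'}$. The words $X$ and $u$ determine each other up to $e^{O(L_j)}$ possibilities, as do $Y$ and $v$.

The sign used at an intermediate node is decided by the sign of $\rho_k+n\log a-m\log b$, where $n,m=O(s)$ count the digits read since $(I_k,J_k)$. It is therefore enough to know the position of $\rho_k$ among $O(s^2)$ thresholds. Given this position, $u$ and $v$ determine each other. Indeed, at each node the sign is known, and the addresses of the children form a prefix code in either base. It follows that
\[
|H(X\mid\mathcal B)-H(Y\mid\mathcal B)|=O(L_j+\log s).
\]

On the remaining event, either one of $t$ and $t+s$ lies in a segment of intermediate length, or a long segment starts in $(t,t+s]$. So its probability is at most $2/r+s/L_{j+1}+o(1)\leq4/r$.

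The entropy of a mixture of three laws exceeds the average of their entropies by an amount between $0$ and $\log3$. All entropies involved are at most $s$. Therefore
\[
|H(X)-H(Y)|\leq4s/r+O(L_j+\log s)\leq5s/r.\qedhere
\]
\end{proof}

Fix $s_0\geq\log(ab)$, and apply the claim with $s_1\geq rs_0$. For $s\geq rs_r$, two applications of (\ref{sub}) give
\[
E_b(s,T)\leq E_a(s_0,T)+\frac{\log a}{s_0}+\frac8r+o(1).
\]
Take the lower or upper limit in $T$, and then let $s$, $r$ and $s_0$ tend to infinity in this order. We get $h_b^\pm(y)\leq h_a^\pm(x)$. The claim is symmetric in $a$ and $b$, so the reverse inequalities hold too. This proves Theorem~\ref{flex}.

\section{Proof of Theorem~\ref{rigid}}

Replacing $f$ by $-f$ if necessary, we assume that $f$ is increasing and $\Lambda$-bi-Lipschitz. In this section $C$ denotes a constant, which may change from line to line, depending only on $A$, $B$ and $\Lambda$.

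Let $q$ be a power of one member of $A$, sufficiently large in terms of $A,B,\Lambda$, and put
\[
k=\lceil\log^2q\rceil,\qquad\gamma=\frac{kq^{-5}}{20(p+1)}.
\]
Write $I_n(x)$ for the $q$-adic interval of depth $n$ containing $x$. For $b\in B$ let $m_b(n)$ be the least integer with $b^{m_b(n)}\geq3\Lambda q^n$, and put $g_{b,n}=b^{m_b(n)}f$.

We first show that, at most depths, the expansions of $f(x)$ in the bases of $B$ are jointly spread out.

\begin{lem}\label{spread}
Put $M=p(p+2)+p+1$. For every sufficiently large integer $K$ there is a set $G$ of integers, containing at least three quarters of every sufficiently long interval of positive integers, with the following property. If $n\in G$, if $I$ is $q$-adic of depth $n-MK\geq0$, and if $\Omega\subset\T^B$ is a cube of side $q^{-K}$, then
\[
\bigl|\{x\in I\colon(g_{b,n}(x))_{b\in B}\in\Omega\}\bigr|\leq Cq^{-(p+1)K}|I|.
\]
\end{lem}

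\begin{proof}
Put $Q=q^K$ and write $b^{m_b(n)}=3\Lambda q^nb^{\theta_b(n)}$, with $0\leq\theta_b(n)<1$. In $\T^B=(\R/\Z)^B$ we have $\theta(n)=\theta(0)-n\alpha$, where $\alpha_b=\log q/\log b$. Let $\Gamma$ be the closed subgroup generated by $\alpha$. Its Lie algebra $W$ is spanned by integer vectors.

For distinct $b,c\in B$, the form $v_b\log b-v_c\log c$ does not vanish identically on $W$. If it did, independence would give $v_b=v_c=0$ for every integer vector of $W$. Then $\alpha_b$ and $\alpha_c$ would both be rational, contradicting independence. So we may fix $v\in W$ for which the numbers $\mu_b=v_b\log b$ are distinct.

Let $\mathcal E\subset\T^B$ be the image of the set of $\theta\in[0,1]^B$ such that
\[
\Bigl|\sum_{b\in B}h_bb^{\theta_b}\Bigr|\leq Q^{-p(p+2)}
\]
for some non-zero $h\in\Z^B$ with $\max|h_b|\leq Q$. This is a closed set.

Consider a segment $\theta+sv$, $0\leq s\leq1$, in the torus. On each of its boundedly many lifts meeting $[0,1]^B$, the sum has the form $\sum c_be^{\mu_bs}$ with $\max|c_b|$ bounded below. The Vandermonde matrix of the $\mu_b$ is invertible. So $[0,1]$ splits into boundedly many intervals, on each of which some derivative of order between $0$ and $p$ is bounded away from zero. The usual sublevel set estimate shows that the sum has modulus at most $\epsilon$ on a set of measure $O(\epsilon^{1/p})$. Summing over $h$, the segment spends time $O(1/Q)$ in $\mathcal E$. The constants here may depend on $q$, but not on $K$.

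Averaging over $\theta$ shows that $\mathcal E$ has Haar measure less than $1/4$ in the coset $\theta(0)+\Gamma$ when $K$ is large. By unique ergodicity, $G=\{n\colon\theta(n)\notin\mathcal E\}$ has the required density.

Let $n\in G$. The interval $f(I)$ has length at least $Q^Mq^{-n}/\Lambda$. Hence, for each $h$ as above, the average of $e(y\sum h_bb^{m_b(n)})$ over $y\in f(I)$ has modulus at most $Q^{-(p+1)}$. The indicator of $\Omega$ is majorized by a multiple of a product of Fej\'er kernels, of degree at most $Q$ in each variable and with coefficients bounded by $CQ^{-(p+1)}$. So the proportion of $y\in f(I)$ with $(b^{m_b(n)}y)_b\in\Omega$ is at most $CQ^{-(p+1)}$. Pulling back by $f$ costs a factor $\Lambda^2$.
\end{proof}

We next introduce two quantities attached to a $q$-adic interval. The first controls the normality of $x$. In the Hilbert space $\ell^2(A\times\{1,2,\dots\})$ define $V(I)$ by
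\[
V(I)_{a,h}=2^{-h}\sum_{j\geq0}\frac1{|I|}\int_Ie(ha^jx)\,dx.
\]
Each series converges absolutely, $V([0,1))=0$, and $V(I)$ is the average of $V$ over the subintervals of $I$ of any given depth. If $I'\subset I$, the $j$th terms of the two series differ by at most
\begin{equation}\label{terms}
C\min\bigl(ha^j|I|,\ 1,\ (ha^j|I'|)^{-1}\bigr).
\end{equation}
Thus, if the depths differ by $R\geq1$,
\begin{equation}\label{increment}
\|V(I')-V(I)\|\leq CR\log q.
\end{equation}
For $I$ of depth $n$ and $x$ in its closure we also have
\begin{equation}\label{weyl}
\sum_{j\colon a^j\leq q^n}e(ha^jx)=2^hV(I)_{a,h}+O_h(1).
\end{equation}

The second quantity detects non-normality of $f(x)$. If $I$ has depth $l$ and $b\in B$, then $g_{b,l}(I)$ has length between $3$ and $C$. Take the two smallest integers in $g_{b,l}(I)$, and \emph{mark} the subintervals of $I$ of depth $l+5$ which contain their preimages. We do this for each $b\in B$. We say that $x$ \emph{scores} at depth $l$ if $I_{l+5}(x)$ is marked in $I_l(x)$. For $I$ of depth $n$, let $S(I)$ be the number of $l\leq n-5$ at which the points of $I$ score.

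If $x$ scores at depth $l$, then $b^{m_b(l)}f(x)$ is within $Cq^{-5}$ of an integer for some $b\in B$. For each $b$ the exponents $m_b(l)$, $l\leq n$, are distinct and at most $Cn\log q$. Consequently, as $q$ is large,
\begin{equation}\label{baseline}
f(x)\in\nor(B)\quad\Longrightarrow\quad\limsup_{n\to\infty}\frac{S(I_n(x))}{n}\leq Cq^{-5}\log q<\gamma.
\end{equation}

The following lemma is the main step. It is essential that $\gamma$ does not depend on $\zeta$.

\begin{lem}\label{epoch}
For every $\zeta>0$ there is an $R_0$ with the following property. Given a $q$-adic interval $I$ of depth $n_0$, a vector $\omega$ with $\|\omega\|\leq1$, and $R\geq R_0$, there is a random $q$-adic interval $I'\subset I$ of depth $n_0+R$ such that
\[
\E\re\langle\omega,V(I')-V(I)\rangle\leq\zeta R,\qquad\E\bigl(S(I')-S(I)\bigr)\geq\gamma R.
\]
\end{lem}

\begin{proof}
For $J$ of depth $l$ and $D\subset J$ of depth $l+5$, put $w_J(D)=\re\langle\omega,V(D)-V(J)\rangle$. Call $J$ \emph{free} if it has a marked subinterval $D$ and $k$ other subintervals $D_1,\dots,D_k$ of depth $l+5$ with
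\[
w_J(D_i)\geq w_J(D)-\zeta\qquad(1\leq i\leq k).
\]
Fix such a choice for each free $J$.

We choose a random point $x\in I$ by descending through $q$-adic intervals. If the current interval $J$ is free and has depth $l\leq n_0+R-5$, we make a \emph{long step} to depth $l+5$. Its law is obtained from the uniform law by moving the mass of $D_1,\dots,D_k$ onto $D$. In all other cases we make a \emph{short step} to a uniformly chosen subinterval of depth $l+1$. Put $I'=I_{n_0+R}(x)$.

The expected change in $\re\langle\omega,V\rangle$ is zero in a short step and at most $kq^{-5}\zeta\leq\zeta$ in a long one. This gives the first inequality of the lemma.

Call a depth $l$ \emph{busy} if a long step starts at one of $l-4,\dots,l$, and let $u_l$ be the probability of this event. Each long step makes five depths busy and scores with probability at least $kq^{-5}$. So the second inequality will follow from
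\begin{equation}\label{goal}
\sum_{l=n_0}^{n_0+R-1}u_l\geq\frac{R}{4(p+1)}.
\end{equation}

For $l\geq n_0$ let $\kappa_l$ be the relative entropy, with respect to the uniform law, of the conditional law of $I_{l+1}(x)$ given $I_l(x)$. The interval $I_l(x)$ determines which steps have been started so far. A long step has relative entropy $(k+1)q^{-5}\log(k+1)\leq q^{-4}$, and each depth belongs to at most one long step. By the chain rule,
\begin{equation}\label{kl}
\E\kappa_l\leq q^{-4}.
\end{equation}
This forces $f$ to be nearly affine at most depths. Let $\Delta_l$ be $q^l$ times the maximum distance on $I_l(x)$ between $f$ and the affine function agreeing with it at the endpoints.

\begin{claim}\label{flat}
If $R\geq q^2$, then $\sum_{l=n_0}^{n_0+R-1}\E\Delta_l\leq CR/q$.
\end{claim}

\begin{proof}
Put $\rho_l=q^l|f(I_l(x))|\leq\Lambda$. The corresponding numbers for the $q$ subintervals of depth $l+1$ have mean $\rho_l$. Let $\sigma_l^2$ be their variance. By Pinsker's inequality,
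\[
\E\bigl(\rho_{l+1}^2\mid I_l(x)\bigr)\geq\rho_l^2+\sigma_l^2-C\sqrt{\kappa_l}.
\]
Summing and using (\ref{kl}) gives $\sum\E\sigma_l^2\leq\Lambda^2+CRq^{-2}$. Hence $\sum\E\sigma_l\leq CR/q$, by the Cauchy--Schwarz inequality. Finally $\Delta_l\leq\sigma_l+2\Lambda/q$.
\end{proof}

Let $Y_l$ record, for all $b\in B$, the base $b$ digits of $f(x)$ in positions $m_b(l)+1,\dots,m_b(l+1)$. It takes at most $Cq^{p+1}$ values. Let $K$ be large, let $G$ be given by Lemma~\ref{spread}, and consider an integer
\begin{equation}\label{range}
n\in G\cap[n_0+MK,\ n_0+R-K-5].
\end{equation}

\begin{claim}\label{lower}
$H(Y_n,\dots,Y_{n+K-1})\geq(p+1)K\log q-CK$.
\end{claim}

\begin{proof}
The tuple $Y=(Y_n,\dots,Y_{n+K-1})$ records the integers $\lfloor g_{b,n+K}(x)\rfloor$ modulo $b^{m_b(n+K)-m_b(n)}$. Let $x'$ be uniform in $I_{n+K}(x)$, and let $Y'$ be the corresponding tuple for $x'$. The integers change by at most $C$, so $H(Y)\geq H(Y')-C$.

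Condition on $J=I_{n-MK}(x)$, and let $d(J)$ be the relative entropy of the conditional law of $x'$ with respect to the uniform law on $J$. By (\ref{kl}), $\E d(J)\leq(M+1)Kq^{-4}$. A value of $Y'$ confines $(g_{b,n}(x'))_b$ mod $1$ to at most $C$ cubes of side $q^{-K}$. By Lemma~\ref{spread}, each value would have probability at most $Cq^{-(p+1)K}$ under the uniform law on $J$. Relative entropy does not increase under a map, so the conditional law of $Y'$ has entropy at least $(p+1)K\log q-C-d(J)$. Now average over $J$.
\end{proof}

For $a\in A$ let $j_a$ be the greatest integer with $a^{j_a}\leq q^n$. Let $Z$ be the tuple of integers $\lfloor q^K\{a^{j_a}x\}\rfloor$, $a\in A$, where the braces denote fractional part. Then
\begin{equation}\label{source}
H(Z)\leq pK\log q.
\end{equation}
Since $q$ is a power of a member of $A$, the tuple $Z$ determines the base $q$ digits of $x$ in positions $n+1,\dots,n+K$.

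\begin{claim}\label{upper}
There is a $K_0\geq5$, independent of $I,\omega,R,K$ and $n$, such that for $n+K_0\leq l\leq n+K-K_0$,
\[
H(Y_l\mid Z)\leq(p+1)u_l\log q+C\log k+Cq\,\E\Delta_l.
\]
\end{claim}

\begin{proof}
Put $J=I_l(x)$, and number its subintervals of depth $l+5$ from left to right. We first show that $Z$ determines the $q^5$ numbers $w_J(D)$ to within $\zeta/2$.

By (\ref{terms}) and the weights $2^{-h}$, there is a $K_1$, depending only on $A$, $q$ and $\zeta$, such that keeping only the terms with $h\leq K_1$ and $q^{l-K_1}\leq a^j\leq q^{l+K_1}$ causes an error of at most $\zeta/4$. The remaining terms are bounded in number. They are uniformly Lipschitz functions of the points $a^jx^*$ mod $1$, where $x^*=x-q^{-l}\{q^lx\}$ is the left endpoint of $J$. If $K_0>K_1$, then $Z$ determines these points to within $Cq^{K_1-K_0}$. This is enough when $K_0$ is large.

From $Z$ we can therefore list the indices of the $k$ subintervals with the largest approximate values of $w_J$, breaking ties in a fixed way. Suppose $l$ is not busy. Then a short step is made from $J$, so $J$ is not free. If $D$ is marked, at most $k-1$ other subintervals $D'$ satisfy $w_J(D')\geq w_J(D)-\zeta$. Thus \emph{every marked subinterval is on the list}. Specifying the two marked subintervals for each $b\in B$ costs entropy at most $2(p+1)\log k$.

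Rescale $J$ to $[0,1)$, and let $t$ be the coordinate of $x$. In this coordinate $g_{b,l}$ is $C$-Lipschitz and lies within $C\Delta_l$ of an affine function. Let $t_1<t_2$ be the preimages of the two consecutive integers used in the marking. Then $t_2-t_1\geq1/C$, so modulo $1$ the number $g_{b,l}(x)$ is within $C\Delta_l$ of $(t-t_1)/(t_2-t_1)$. The tuple $Z$ and the indices of the marked subintervals give $t,t_1,t_2$ to within $q^{-5}$. So they determine the $b$-component of $Y_l$, read as a residue modulo $b^{m_b(l+1)-m_b(l)}\leq bq$, up to an integer error $\xi_b$ with $|\xi_b|\leq C(1+q\Delta_l)$.

Set $\xi_b=0$ when $l$ is busy. Any integer-valued random variable satisfies $H(\xi)\leq1+\E|\xi|$, by comparison with the law proportional to $e^{-|j|}$. Given $Z$, we now describe $Y_l$ by first saying whether $l$ is busy. If it is, we give $Y_l$ outright. If it is not, we give the marked subintervals and the $\xi_b$. Adding up the entropies proves the claim.
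\end{proof}

Fix $K\geq K_0\log q$ large enough for Lemma~\ref{spread}. We have
\[
H(Y_n,\dots,Y_{n+K-1})\leq H(Z)+\sum_{l=n}^{n+K-1}H(Y_l\mid Z).
\]
The at most $2K_0$ terms not covered by Claim~\ref{upper} contribute at most $CK$. Combining Claims~\ref{lower} and~\ref{upper} with (\ref{source}), and dividing by $K\log q$, we find
\[
1\leq\frac1K\sum_{l=n}^{n+K-1}\left((p+1)u_l+\frac{Cq\,\E\Delta_l}{\log q}\right)+\frac{C\log k}{\log q}.
\]
If $R_0$ is large, at least $R/2$ integers $n$ satisfy (\ref{range}), whatever the value of $n_0$. Sum over them and apply Claim~\ref{flat}. This gives
\[
\frac R2\leq(p+1)\sum_{l=n_0}^{n_0+R-1}u_l+CR\,\frac{\log k}{\log q}.
\]
Since $k=\lceil\log^2q\rceil$ and $C$ depends only on $A,B,\Lambda$, our choice of $q$ makes the last term at most $R/4$. This proves (\ref{goal}) and the lemma.
\end{proof}

We can now construct the required number. Choose $\zeta_i\to0$ and integers $R_i\geq R_0(\zeta_i)$ such that $R_i=o(N_i)$, where $N_i=\sum_{j<i}R_j$. This is achieved by repeating each pair $(\zeta,R)$ sufficiently many times. For $I$ of depth $n$ put
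\[
\Theta(I)=\|V(I)\|^2+(\gamma n-S(I))_+^2.
\]
Start with $J_0=[0,1)$. Given $J_i$ of depth $N_i$, apply Lemma~\ref{epoch} with $\zeta_i$, $R_i$ and $\omega=V(J_i)/\|V(J_i)\|$, taking $\omega=0$ if $V(J_i)=0$. Expand the first square, and use $(u+v)_+^2\leq u_+^2+2u_+v+v^2$ for the second. Together with (\ref{increment}), this gives
\[
\E\Theta(I')\leq\Theta(J_i)+2\zeta_iR_i\|V(J_i)\|+CR_i^2\log^2q\leq\Theta(J_i)+o(N_i)R_i.
\]
Let $J_{i+1}$ be a value of $I'$ at which $\Theta$ does not exceed its expectation. Summing over $i$ gives $\Theta(J_i)=o(N_i^2)$, that is,
\[
\|V(J_i)\|=o(N_i),\qquad S(J_i)\geq(\gamma-o(1))N_i.
\]

Let $x$ be the common point of the closures of the $J_i$. Since $N_{i+1}/N_i\to1$, the first estimate, (\ref{weyl}) and Weyl's criterion show that $x\in\nor(A)$. In particular $x$ is irrational, so $J_i=I_{N_i}(x)$. The second estimate and (\ref{baseline}) show that $f(x)\notin\nor(B)$. This proves Theorem~\ref{rigid}.

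\end{document}
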